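\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OF}{\mathcal O_F}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\newcommand{\SVi}{\mathcal S_V^i}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
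\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Kernels and images of higher mod $p$ Satake transforms]{Higher mod $p$ Satake transforms:\\ kernels and images for split reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group over a finite extension $F/\Qp$ and let $V$ be a Serre weight. We study Heyer's higher mod $p$ Satake transforms
\[
\SVi:\HH_G(V)\longrightarrow\HH_T\bigl(H^i(K_U,V)\bigr).
\]
With no hypothesis on $p$, $F$ or $V$, we prove that $\SVi$ is injective if and only if $[F:\Qp]$ divides $i$. In all other degrees the kernel cuts out the whole boundary of the toric variety $\Spec\HH_G(V)$, and we compute its multiplicity along each boundary divisor. For $\GL_2(F)$ this gives the image for every weight, and replaces the bounds of Bhatia--Jain--Perdue--Savoie by a formula.

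For generic weights we determine the kernel completely, in every rank. It is a monomial ideal governed by the sets of orthogonal simple roots, and it can have embedded components. An example for $\GL_3(F)$ shows that this description fails without genericity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F/\Qp$ be a finite extension with ramification index $e$, residue degree $f$ and degree $D=ef$. Let $\mathbf G$ be a split connected reductive group over $\OF$, put $G=\mathbf G(F)$ and $K=\mathbf G(\OF)$, and fix a Borel subgroup $B=TU$ defined over $\OF$. A Serre weight is an irreducible smooth representation $V$ of $K$ over an algebraically closed field $k$ of characteristic $p$. Herzig's Satake isomorphism \cite{Her1}, in its coinvariant form, identifies
\[
\HH_G(V)=\End_G(\ind_K^GV)
\]
with the monoid algebra of the dominant cocharacters. We write $\tau_\lambda$ for the basis element attached to $\lambda$.

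Except in Subsection~\ref{ss:split}, we assume that $\mathbf G$ has connected center and simply connected derived group, as $\GL_n$ does. Choose fundamental coweights $\omega_\alpha$ for the simple roots $\alpha\in\Delta$ and put $T_\alpha=\tau_{\omega_\alpha}$. Then
\[
\HH_G(V)=\mathcal Z[T_\alpha:\alpha\in\Delta],
\]
where $\mathcal Z$ is the group algebra of the central cocharacters. For $\GL_n$ we take the $T_\alpha$ to be the usual operators $T_1,\dots,T_{n-1}$, and $\mathcal Z=k[T_n^{\pm1}]$.

Write $K_U=K\cap U$, and let $N$ be the number of positive roots. From his left adjoint of derived parabolic induction, Heyer \cite{Hey1} obtained algebra homomorphisms
\[
\SVi:\HH_G(V)\longrightarrow\HH_T\bigl(H^i(K_U,V)\bigr),\qquad 0\le i\le DN.
\]
Bhatia, Jain, Perdue and Savoie \cite{BJPS} made these maps explicit. Their main theorem concerns $\GL_2(F)$, a non-Steinberg weight, and $0<i<D$. It says that the image is $k[x,y^{\pm1}]/(x^{R_i(V)})$, and confines $R_i(V)$ to three consecutive integers. They also show that the transform of $T_1$ need not be nilpotent for $\GL_3(F)$, and they leave the image in higher rank undetermined.

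In this paper we compute $R_i(V)$ for every weight and treat groups of arbitrary rank. Since the image is $\HH_G(V)/\ker\SVi$, we state the results in terms of the kernel. The element that becomes nilpotent in higher rank is the product of all the $T_\alpha$, and it does so exactly when $D\nmid i$.

\subsection{Main results}
We start with $\GL_2$. Up to a determinant twist, a Serre weight is
\[
V=\bigotimes_{j\in\Z/f\Z}(\Sym^{d_j}k^2)^{(j)},\qquad 0\le d_j\le p-1,
\]
where $(j)$ denotes the $j$-th Frobenius twist. Write $x_+=\max\{x,0\}$, and define
\begin{equation}\label{eq:m}
e_j=e-1+\mathbf 1_{d_j=0}+\mathbf 1_{d_{j-1}=p-1},\qquad
m_V(0)=D,\qquad m_V(a)=\sum_j(e_j-a)_+\quad(a\ge1).
\end{equation}
The function $m_V$ is nonincreasing.

\begin{theorem}[The image for $\GL_2$]\label{thm:A}
Let $V$ be any Serre weight of $\GL_2(F)$ and let $0<i<D$. Then $\ker\SVi=(T_1^{R_i(V)})$, so that $\operatorname{im}\SVi\cong k[x,y^{\pm1}]/(x^{R_i(V)})$, where
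\[
R_i(V)=\min\bigl\{a\ge1:\ m_V(a)<\min\{i,D-i\}\bigr\}.
\]
\end{theorem}

In particular the Steinberg weight has the same thickness as the trivial weight. If $F$ is unramified, the image is nonreduced precisely when $(d_{j-1},d_j)=(p-1,0)$ for at least $\min\{i,f-i\}$ indices $j$. The transforms in degrees $0$ and $D$ are injective, and we set $R_0(V)=R_D(V)=\infty$ and $T_\alpha^\infty=0$.

Now let $G$ be general. The Levi subgroup attached to $\alpha\in\Delta$ is the product of $\GL_2(F)$ and a torus. The coinvariants of $V$ under the integral points of the corresponding unipotent radical give a Serre weight $V_\alpha$ of $\GL_2(F)$. Call $J\subseteq\Delta$ \emph{orthogonal} if its elements are pairwise orthogonal. For $\mathbf a\in\Z_{\ge0}^\Delta$ put
\[
T^{\mathbf a}=\prod_\alpha T_\alpha^{a_\alpha},\qquad m_J(\mathbf a)=\sum_{\alpha\in J}m_{V_\alpha}(a_\alpha).
\]
For $i=D\ell+s$ with $0\le\ell<N$ and $0<s<D$, let $\fb^i(V)$ be the $\mathcal Z$-span of the monomials $T^{\mathbf a}$ such that every orthogonal $J$ satisfies
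\begin{equation}\label{eq:b}
\#J\le N-\ell\ \Longrightarrow\ m_J(\mathbf a)<s,
\qquad\qquad
\#J\le\ell+1\ \Longrightarrow\ m_J(\mathbf a)<D-s.
\end{equation}
This is an ideal of $\HH_G(V)$.

\begin{theorem}[Arbitrary weights]\label{thm:B}
Let $V$ be any Serre weight of $G$ and let $0\le i\le DN$. Then $\SVi$ is injective if and only if $D$ divides $i$. If $i=D\ell+s$ with $0<s<D$, then:
\begin{enumerate}
\item the radical of $\ker\SVi$ is generated by $\prod_{\alpha\in\Delta}T_\alpha$;
\item the $(T_\alpha)$-primary component of $\ker\SVi$ is $(T_\alpha^{R_s(V_\alpha)})$;
\item $\ker\SVi\subseteq\fb^i(V)$.
\end{enumerate}
\end{theorem}

For example, all the transforms are injective when $F=\Qp$.

Theorem~\ref{thm:B} determines the kernel up to its embedded components. We find these as well for generic weights. Let $h$ be the largest Coxeter number of a simple factor of $\mathbf G$, and let $L(\nu)$ be the simple algebraic representation of highest weight $\nu$. We call $V=\bigotimes_jL(\nu_j)^{(j)}$ \emph{generic} if
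\[
2eh<\langle\nu_j,\beta^\vee\rangle<p-2eh\qquad\text{for all $j$ and all positive roots $\beta$.}
\]
In this case $m_{V_\alpha}(a)=f(e-1-a)_+$ for $a\ge1$.

\begin{theorem}[Generic weights]\label{thm:C}
If $V$ is generic, $0\le i\le DN$ and $D\nmid i$, then
\[
\ker\SVi=\fb^i(V),\qquad \operatorname{im}\SVi\cong\mathcal Z[T_\alpha:\alpha\in\Delta]/\fb^i(V).
\]
\end{theorem}

Two simpler statements that one might hope for are false. The kernel need not be principal, already for generic weights of $\GL_4(F)$ (Example~\ref{ex:embedded}). Also, for every $p$ there are weights of $\GL_3(F)$ with $\ker\SVi\ne\fb^i(V)$ (Example~\ref{ex:nongeneric}). We do not determine the embedded components for nongeneric weights in semisimple rank at least two.

\subsection{Notation and assumptions}
Let $\varpi$ be a uniformizer and $k_F$ the residue field, of order $q=p^f$. We fix an embedding $k_F\subset k$, and write $[a]$ for the Teichm\"uller lift. We denote by $\Phi^+$, $W$ and $w_0$ the positive roots, the Weyl group and its longest element. Put $\Lambda=X_*(T)$ and $t_\lambda=\lambda(\varpi)$. For a subgroup $H\subseteq G$ put $K_H=K\cap H$. We abbreviate
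\[
\HH=\HH_G(V),\qquad X_V=\ind_K^GV,\qquad \fa^i=\ker\SVi,
\]
with $\fa^i=\HH$ for $i\notin[0,DN]$.

\subsection{Two descriptions of the transforms}
Let $\mathbf L(U,-)$ be Heyer's left adjoint. For a smooth representation $\pi$ of $G$, let $\MM^i(\pi)$ be the cohomology of $\mathbf L(U,\pi)$ in degree $i-DN$. By \cite[Theorem B]{Hey1} it is a twist of $\ind_{T^+}^TH^i(K_U,\pi)$, where $T^+$ is the monoid contracting $K_U$. Hence the $\delta$-functor $\MM^*$ is concentrated in degrees $[0,DN]$ and commutes with filtered colimits. We regard $\MM^i(\pi)$ as a module over $\RR=k[\Lambda]$ through $\lambda\mapsto t_\lambda$.

By definition, $\SVi$ is the action of $\HH$ on $\MM^i(X_V)$, which is a twist of $\ind_{K_T}^TH^i(K_U,V)$. So $\MM^i(X_V)$ is a free $\RR$-module of finite rank, and $\fa^i$ is its annihilator in $\HH$.

Alternatively, view $\Psi\in\HH$ as a function $G\to\End_kV$. For $g\in B$, let $\Psi_g$ be the composite
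\[
H^i(K_U,V)\longrightarrow H^i(K_U\cap gK_Ug^{-1},V)\xrightarrow{\ \cores\ }H^i(K_U,V),
\]
where the first map is induced by $u\mapsto g^{-1}ug$ and $\Psi(g)$. The double coset formula \cite[Theorem 1.1]{BJPS} then reads
\begin{equation}\label{eq:dc}
\SVi(\Psi)(t)=\sum_{g\in K_U\backslash tU/K_U}\Psi_g\qquad(t\in T).
\end{equation}

\subsection{Relation to earlier work}
The closest work is \cite{BJPS}. From it we use \eqref{eq:dc}, its specialization to $\GL_n$, and the duality and orthogonality of the two operators that arise for $\GL_2$.

Section~\ref{s:levi} rests on the comparison of compact and parabolic induction, due to Herzig \cite{Her2} and Abe \cite{Abe} and extended in \cite{HV,AHHV,AHV}, and on Heyer's geometrical lemma \cite{Hey2}. The special role of degrees divisible by $D$ for principal series appears there and in Hauseux's work \cite{Hau}. The Iwasawa algebra coordinates of Section~\ref{s:gl2} are modeled on those used for unramified fields in \cite{BHHMS}.

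The method of computing $H^*(K_U,V)$ through Kostant's theorem and separation of weights comes from Polo--Tilouine \cite{PT}, Gro\ss e-Kl\"onne \cite{GK}, Ronchetti \cite{Ron} and Kozio\l--P\'epin \cite{KP}. The last of these uses it to construct derived Satake morphisms for unramified $F$. For ramified $F$ one meets the cohomology of a truncated current algebra. In Section~\ref{s:generic} we avoid computing it, and instead bound the degrees in which Hecke operators act by a Lefschetz argument on the Dynkin diagram.

\section{Reduction to Levi subgroups}\label{s:levi}

The goal of this section is to express localizations of $\fa^i$ through Levi subgroups. This gives the injectivity criterion. We then show that $\prod_\alpha T_\alpha$ acts nilpotently in the remaining degrees.

\subsection{Compact and parabolic induction}
For $J\subseteq\Delta$ let $P_J=M_JU_J$ be the standard parabolic subgroup, and let $N_J$ be the number of positive roots of $M_J$. The $K_{U_J}$-coinvariants $V_J$ form a Serre weight of $M_J$. Put $X_J=\ind_{K_{M_J}}^{M_J}V_J$, and write $\fa^i_J\subseteq\HH_{M_J}(V_J)$ for the kernel of the $i$-th transform of $(M_J,V_J)$.

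The weight $V$ is determined by the character $V_\emptyset$ and by the set $\Delta(V)\subseteq\Delta$ giving the type of the stabilizer of $\ker(V\to V_\emptyset)$. One has $\Delta(V_J)=\Delta(V)\cap J$. We use four known results.

\begin{enumerate}[label=(\alph*)]
\item \cite[Proposition 1.1 and Theorem 1.2]{HV}. Compatibly with the elements $\tau_\lambda$, we have $\HH_{M_J}(V_J)=\HH[T_\beta^{-1}:\beta\notin J]$. If $\Delta(V)\subseteq J$, there is a Hecke-linear isomorphism
\[
\HH_{M_J}(V_J)\otimes_\HH X_V\cong\Ind_{P_J}^GX_J.
\]
\item \cite[Theorem 1.2]{AHV}. Let $\beta\in\Delta(V)$, and let $V'$ be the weight with $V'_\emptyset\cong V_\emptyset$ and $\Delta(V')=\Delta(V)\smallsetminus\{\beta\}$. Identify $\HH_G(V')$ with $\HH$. There are $\HH$-linear $G$-maps $X_V\rightleftarrows X_{V'}$ whose two composites equal $\tau_{2\omega_\beta}-\tau_{2\omega_\beta-\beta^\vee}$.
\item \cite[Theorem A]{Hey2}. The functor $\sigma\mapsto\mathbf L(U,\Ind_{P_J}^G\sigma)$ has a finite functorial filtration indexed by the shortest representatives $w$ of $W_J\backslash W$. The piece indexed by $w$ is a character twist of
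\[
w_*^{-1}\mathbf L(U\cap M_J,\sigma)[D\len(w)].
\]
\item \cite[V.2 Theorem and Theorem 6]{AHHV}. Put $\HH'=\HH[T_\alpha^{-1}:\alpha\in\Delta]$. Then $\HH'\otimes_\HH X_V$ is free over $\HH'$. Its fiber at any maximal ideal has finite length with admissible constituents.
\end{enumerate}

\subsection{Localizations of the kernel}
Let $\fp_J=(T_\alpha:\alpha\in J)$. This prime ideal is spanned by the $\tau_\lambda$ with $\lambda$ not orthogonal to $J$. By (a), $\HH_{\fp_J}$ is also a localization of $\HH_{M_J}(V_J)$.

\begin{prop}\label{prop:levi}
For all $J\subseteq\Delta$ and all $i$,
\[
\fa^i\,\HH_{\fp_J}=\bigcap_{\ell=0}^{N-N_J}\fa_J^{i-D\ell}\,\HH_{\fp_J}.
\]
\end{prop}

\begin{proof}
Let $\KK$ be the fraction field of $\RR$. If an $\RR\otimes\HH$-module is free of finite rank over $\RR$, then its annihilator in $\HH$ is unchanged by $\KK\otimes_\RR-$ and commutes with localization of $\HH$. So the left side is the annihilator of $\KK\otimes_\RR\MM^i(X_V)_{\fp_J}$.

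For $\beta\notin J$, the composite in (b) lies outside $\fp_J$. Passing from $V$ to $V'$ therefore changes neither this module nor $V_J$. We may thus assume that $\Delta(V)\subseteq J$, and then by (a) replace $X_V$ with $\Ind_{P_J}^GX_J$.

The cocharacter $\lambda=\sum_{\beta\notin J}\omega_\beta$ is central in $M_J$ and has stabilizer $W_J$. The operator $\tau_\lambda$ acts on $X_J$ as $t_\lambda^{-1}$. On the cohomology of the $w$-th piece in (c), it therefore acts as a $k^\times$-multiple of $t_{w^{-1}\lambda}^{-1}\in\RR$. These elements of $\KK$ are pairwise distinct. After applying $\KK\otimes_\RR-$, all connecting maps of the filtration consequently vanish, and the generalized eigenspaces of $\tau_\lambda$ split it Hecke-linearly.

The $w$-th summand of $\KK\otimes_\RR\MM^i(\Ind_{P_J}^GX_J)$ has annihilator $\fa_J^{i-D\ell}$, where $\ell=N-N_J-\len(w)$. As $w$ varies, $\len(w)$ takes every value from $0$ to $N-N_J$.
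\end{proof}

\begin{cor}\label{cor:inj}
For $0\le i\le DN$, we have $\fa^i=0$ if and only if $D\mid i$.
\end{cor}

\begin{proof}
Take $J=\emptyset$. Then $\fp_J=0$ and $\fa_J^0=0$, while $\fa_J^n$ is the unit ideal for $n\ne0$.
\end{proof}

\subsection{Nilpotence of the product of the generators}

\begin{prop}\label{prop:nil}
If $D\nmid i$, then $\fa^i$ contains a power of $\prod_\alpha T_\alpha$.
\end{prop}

\begin{proof}
Put $X'=\HH'\otimes_\HH X_V$ and $S=\RR\otimes_k\HH'$. Both $\RR$ and $\HH'$ are Laurent polynomial rings in $n=\operatorname{rank}\Lambda$ variables. The $S$-module $\MM^*(X')=\HH'\otimes_\HH\MM^*(X_V)$ is finitely generated. Since $\MM^i(X_V)$ is finitely generated over $\RR$, it suffices to prove that $\MM^i(X')=0$.

We first show that the support of $\MM^*(X')$ has finite fibers over the closed points of $\Spec\HH'$. Let $z_1,\dots,z_n$ be a regular sequence generating a maximal ideal, and put $X'_r=X'/(z_1,\dots,z_r)X'$. By (d) there are exact sequences
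\[
0\longrightarrow X'_{r-1}\xrightarrow{\ z_r\ }X'_{r-1}\longrightarrow X'_r\longrightarrow0.
\]
It follows inductively that $\MM^*(X'_r)$ is finitely generated over $S$ and contains the quotient of $\MM^*(X'_{r-1})$ by $z_r$. By Nakayama's lemma, the fiber in question lies in the support of $\MM^*(X'_n)$.

By (d), $X'_n$ is admissible. The functor $\mathbf L(U,-)$ preserves global admissibility \cite[Theorem C]{Hey1}, and a bounded complex is globally admissible exactly when its cohomology is admissible \cite[\S4]{SS}. So $\MM^*(X'_n)$ is an admissible $T$-representation, finitely generated over $\RR$. It is therefore finite dimensional, and the fiber is finite.

Suppose that $\MM^i(X')\ne0$. As a filtered colimit of free $\RR$-modules it is $\RR$-torsion-free, so its support has dimension at least $n$. Having finite fibers, this support dominates $\Spec\HH'$. Then $\fa^i=0$, contrary to Corollary~\ref{cor:inj}.
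\end{proof}

\section{The image of \texorpdfstring{$\SVi$}{S(V,i)} for \texorpdfstring{$\GL_2(F)$}{GL2(F)}}\label{s:gl2}

In this section we prove Theorem~\ref{thm:A}, and then combine it with Section~\ref{s:levi} to obtain Theorem~\ref{thm:B}. The main observation is that the dual of a Serre weight of $\GL_2(F)$ is a complete intersection quotient of the Iwasawa algebra of $K_U$. This reduces every degree to degree one.

\subsection{The operators \texorpdfstring{$\mathbf A_i$}{A} and \texorpdfstring{$\mathbf B_i$}{B}}
Let $G=\GL_2(F)$ and identify $K_U$ with $\OF$. Dehomogenizing identifies $V$ with the space of functions on $\OF$ spanned by
\[
x\longmapsto\bar x^{\,c},\qquad c=\sum_{j=0}^{f-1}c_jp^j,\quad 0\le c_j\le d_j,
\]
on which $\OF$ acts by translation. Let $\operatorname{Pr}_X$ and $\operatorname{Pr}_Y$ be the projections onto the monomials of lowest and highest degree. Thus $\operatorname{Pr}_X\phi$ is the constant function $x\mapsto\phi(\varpi x)$.

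By \cite[Theorem 4.1]{BJPS}, $\SVi(T_2)$ is translation by $t_{(1,1)}$, and $\SVi(T_1)$ is supported on $K_Tt_{(1,0)}\sqcup K_Tt_{(0,1)}$. Call its values at these two points $\mathbf A_i$ and $\mathbf B_i$. The operator $\mathbf B_i$ is induced by multiplication by $\varpi$ on $\OF$ together with $\operatorname{Pr}_X$. By \cite[Corollary 4.17]{BJPS}, for every weight and every $a\ge1$,
\begin{equation}\label{eq:dual}
\mathbf A_i^a=0\iff\mathbf B_{D-i}^a=0.
\end{equation}

\begin{lem}\label{lem:AB}
For every Serre weight, $\mathbf A_i\mathbf B_i=\mathbf B_i\mathbf A_i=0$.
\end{lem}

\begin{proof}
For non-Steinberg weights this is \cite[Lemma 4.18]{BJPS}. For a Steinberg weight, the proof given there still shows that $\mathbf A_i\mathbf B_i=0$, because $\operatorname{Pr}_Y\operatorname{Pr}_X=0$. It also shows that $\mathbf B_i\mathbf A_i$ is induced by the endomorphism $\sum_{a\in k_F}\operatorname{Pr}_X\circ[a]\circ\operatorname{Pr}_Y$ of $V$.

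This endomorphism equals $\sum_{a\in k_F}[a]$, since both send $\bar x^{\,q-1}$ to $-1$ and kill the other monomials. Each element of $\OF$ acts as the identity on $H^i(\OF,V)$. Hence $\mathbf B_i\mathbf A_i=q=0$.
\end{proof}

\subsection{The ranks of the powers of \texorpdfstring{$\mathbf B_i$}{B}}

\begin{prop}\label{prop:rank}
For all $a\ge0$ and $i\ge0$, the rank of $\mathbf B_i^a$ is $\binom{m_V(a)}{i}$.
\end{prop}

\begin{proof}
Let $\Omega=k[[\OF]]$, with maximal ideal $\fm$ and group elements $\delta_x$. Put
\[
Y_{l,j}=-\sum_{a\in k_F^\times}a^{-p^j}\bigl(\delta_{\varpi^l[a]}-1\bigr)\qquad(0\le l<e,\ j\in\Z/f\Z).
\]
Identify $\fm/\fm^2$ with $\OF\otimes_{\Z_p}k=\prod_jk[\varpi]/(\varpi^e)$. Then $Y_{l,j}$ maps to $\varpi^l\varepsilon_j$, where $\varepsilon_j$ is the $j$-th idempotent. Hence $\Omega$ is the power series ring in the $Y_{l,j}$.

Since $V$ is a space of functions on $\OF$, its dual is $\Omega/I$, where $I$ is the annihilator of $V$. The $Y_{l,j}$ with $l\ge1$ kill $V$. By the binomial theorem and Lucas's theorem, $Y_{0,j}\bar x^{\,c}=c_j\bar x^{\,c-p^j}$. Comparing dimensions gives
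\[
I=\bigl(Y_{0,j}^{d_j+1},\ Y_{l,j}:\ 1\le l<e,\ j\in\Z/f\Z\bigr).
\]
These $D$ generators form a regular sequence. The Koszul complex therefore gives
\[
H^*(\OF,V)^\vee=\Tor_*^\Omega(k,\Omega/I)=\textstyle\bigwedge^*(I/\fm I),
\]
the second equality being one of graded algebras.

Let $\varphi$ be the ring endomorphism of $\Omega$ with $\varphi(\delta_x)=\delta_{\varpi x}$. It satisfies $\varphi(\fm)\subseteq I$, and on $\Omega/I$ it induces the transpose of $\operatorname{Pr}_X$. So the transpose of $\mathbf B_*$ is the algebra endomorphism of $\Tor_*^\Omega(k,\Omega/I)$ induced by $\varphi$. It remains to show that $\varphi^a$ has rank $m_V(a)$ on $I/\fm I$ for $a\ge1$.

Let $\iota:I/\fm I\to\fm/\fm^2$ be the natural map, and let $\psi:\fm/\fm^2\to I/\fm I$ be induced by $\varphi$. Then $\iota\psi$ is multiplication by $\varpi$, so that $\varphi^a=\psi\circ\varpi^{a-1}\circ\iota$ on $I/\fm I$. The image of $\iota$ is spanned by the $\varpi^l\varepsilon_j$ with $l\ge\mathbf 1_{d_j>0}$. Moreover,
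\begin{equation}\label{eq:psi}
\psi(\varpi^l\varepsilon_j)=Y_{l+1,j}\quad(l<e-1),\qquad
\psi\bigl(\tfrac p\varpi\varepsilon_j\bigr)=-\sum_{b\in k_F^\times}b^{-p^j}(\delta_{p[b]}-1)=Y_{0,j-1}^p.
\end{equation}
Here $\frac p\varpi\varepsilon_j$ is a nonzero multiple of $\varpi^{e-1}\varepsilon_j$. The element $Y_{0,j-1}^p$ is one of the generators of $I$ if $d_{j-1}=p-1$, and lies in $\fm I$ otherwise. Thus the rank of $\varphi^a$ is the number of pairs $(l,j)$ with
\[
\mathbf 1_{d_j>0}\le l\qquad\text{and}\qquad l+a-1\le e-1-\mathbf 1_{d_{j-1}<p-1}.
\]
For fixed $j$ there are $(e_j-a)_+$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:AB}, $\SVi(T_1^aT_2^b)$ takes the values $\mathbf A_i^a$ and $\mathbf B_i^a$ at $t_{(a+b,b)}$ and $t_{(b,a+b)}$, and vanishes on all other $K_T$-cosets. Distinct monomials have transforms with disjoint supports. Hence the kernel is generated by the least power $T_1^a$ with $\mathbf A_i^a=\mathbf B_i^a=0$. By Proposition~\ref{prop:rank} and \eqref{eq:dual}, this condition says that $m_V(a)<D-i$ and $m_V(a)<i$.
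\end{proof}

\subsection{Consequences in higher rank}
Let $G$ be general again, and let $J\subseteq\Delta$ be orthogonal. The Levi subgroup attached to $J$ is $(\SL_2^J\times Z)/\mu_2^J$, where its center $Z$ is a split torus. Since $\GL_n(\Z)\to\GL_n(\mathbb F_2)$ is surjective, the embedding $\mu_2^J\to Z$ is the standard one in suitable coordinates. Hence $M_J$ is the product of $\GL_2(F)^J$ and a torus.

Accordingly, $V_J$ is the exterior product of the $V_\alpha$ and a character. Up to a unit of $\HH_{M_J}(V_J)$, the element $T_\alpha$ is the operator $T_1$ of the factor indexed by $\alpha\in J$. The maps in \eqref{eq:dc} are compatible with the K\"unneth formula. So the Hecke module whose annihilator is $\fa_J^n$ is a direct sum of tensor products of the corresponding modules for the factors. Theorem~\ref{thm:A} now gives
\begin{equation}\label{eq:orth}
\fa_J^n=\bigcap_{(n_\alpha)}\bigl(T_\alpha^{R_{n_\alpha}(V_\alpha)}:\alpha\in J\bigr),
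\qquad\text{where }0\le n_\alpha\le D,\quad\sum_{\alpha\in J}n_\alpha=n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The injectivity criterion is Corollary~\ref{cor:inj}. Let $i=D\ell+s$ with $0<s<D$. For $J=\{\alpha\}$, the only proper ideal on the right side of Proposition~\ref{prop:levi} is the one coming from $\fa_J^s$. Thus $\fa^i\HH_{(T_\alpha)}$ is generated by $T_\alpha^{R_s(V_\alpha)}$. Together with Proposition~\ref{prop:nil}, this proves (1) and (2).

For (3), let $J$ be orthogonal. Each ideal $\mathfrak q=(T_\alpha^{R_{n_\alpha}(V_\alpha)}:\alpha\in J)$ of $\HH$ is primary with radical inside $\fp_J$, so $\mathfrak q\HH_{\fp_J}\cap\HH=\mathfrak q$. By Proposition~\ref{prop:levi} and \eqref{eq:orth}, we get $\fa^i\subseteq\mathfrak q$ whenever
\[
\sum_{\alpha\in J}n_\alpha=i-D\ell'\qquad\text{with }0\le\ell'\le N-\#J.
\]
Suppose that $\mathbf a$ and $J$ violate the first condition in \eqref{eq:b}. Choose $0\le n_\alpha\le m_{V_\alpha}(a_\alpha)$ with sum $s$, and take $\ell'=\ell$. If instead they violate the second condition, choose $0\le D-n_\alpha\le m_{V_\alpha}(a_\alpha)$ with $\sum(D-n_\alpha)=D-s$, and take $\ell'=\ell+1-\#J$.

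In both cases $a_\alpha<R_{n_\alpha}(V_\alpha)$ for all $\alpha\in J$, so $T^{\mathbf a}\notin\mathfrak q$. As $\mathfrak q$ is a monomial ideal, $T^{\mathbf a}$ occurs in no element of $\fa^i$.
\end{proof}

\section{The kernel of \texorpdfstring{$\SVi$}{S(V,i)} for generic weights}\label{s:generic}

The goal of this section is to prove that $\fb^i(V)\subseteq\fa^i$ for generic $V$. We first show that, for regular $\lambda$, the transform of $\tau_\lambda$ is supported on the orbit $W\lambda$. Poincar\'e duality turns each of its values into a cup product, which we then study on the Lie algebra. Until Subsection~\ref{ss:split}, $V=\bigotimes_jL(\nu_j)^{(j)}$ is generic. In particular $p>4eh$.

\subsection{Separation of weights}
A \emph{multiweight} is a tuple $(\eta_j)\in X^*(T)^f$. Its \emph{height} is $\sum_j\hgt(\eta_j)$, where $\hgt=\langle-,\sum_\alpha\omega_\alpha\rangle$. Its \emph{character} is the restriction of $\sum_{j=0}^{f-1}p^j\eta_j$ to the group $T(k_F)$, which we embed in $K_T$ by Teichm\"uller lifts.

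The space $V$ is graded by multiweights. For $w\in W$, let $V_w$ be the line of multiweight $(w\nu_j)_j$, and let $\pr_w$ be the graded projection onto it. Put
\[
\Phi_w=\{\beta\in\Phi^+:w^{-1}\beta<0\},\qquad
\Sigma=\Bigl\{\sum_{\beta\in\Phi^+}c_\beta\beta:\ c_\beta\in\{0,\dots,e\}\Bigr\}.
\]

\begin{lem}\label{lem:sep}
The character of $(w_j\nu_j-\sigma_j)_j$, where $w_j\in W$ and $\sigma_j\in\Sigma$, determines all the $w_j$ and $\sigma_j$.
\end{lem}

\begin{proof}
Let $Q$ be the root lattice and put $\|x\|=\max_\gamma|\langle x,\gamma^\vee\rangle|$, with $\gamma$ running over the roots. Since $\sum_{\beta>0}|\langle\beta,\gamma^\vee\rangle|\le2(h-1)$, any two elements of $\Sigma$ differ by at most $2e(h-1)$ in this seminorm.

Suppose that $(w_j,\sigma_j)$ and $(w'_j,\sigma'_j)$ give the same character. Put
\[
\epsilon_j=w_j\nu_j-w'_j\nu_j-\sigma_j+\sigma'_j\in Q,\qquad
\zeta_j=\frac1{q-1}\sum_{n=0}^{f-1}p^n\epsilon_{j+n}.
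\]
By hypothesis $\zeta_j\in X^*(T)$. The center being connected, $X^*(T)/Q$ is torsion-free, so $\zeta_j\in Q$. We have $\epsilon_j=p\zeta_{j+1}-\zeta_j$. Genericity gives $\|\epsilon_j\|<2(p-1)$, so $\|\zeta_j\|\le1$ and
\[
\|w_j\nu_j-(w'_j\nu_j+p\zeta_{j+1})\|\le2e(h-1)+1<2eh.
\]
Hence $w_j\nu_j$ and $w'_j\nu_j+p\zeta_{j+1}$ lie in the same alcove for the walls $\langle x,\gamma^\vee\rangle\in p\Z$. The group $pQ\rtimes W$ acts freely on alcoves. Therefore $w_j=w'_j$ and $\zeta_{j+1}=0$ for all $j$, and then $\sigma_j=\sigma'_j$.
\end{proof}

\subsection{Passage to Lie algebras}\label{ss:lie}
We recall the filtered complex underlying Lazard's spectral sequence; compare \cite{Sor} and \cite[\S2]{KP}. Fix a Chevalley basis $(X_\beta)$. Since $p>h+1$, the exponential identifies $K_U$ with $\bigoplus_{\beta>0}\OF X_\beta$, and the Campbell--Hausdorff formula for $U$ has $p$-integral coefficients.

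Consider a subgroup $H=\exp\mathfrak l$ of $K_U$, where $\mathfrak l=\bigoplus_{\beta>0}\varpi^{n_\beta}\OF X_\beta$ is a Lie ring. It has the $p$-valuation
\[
\exp\Bigl(\sum_\beta x_\beta\varpi^{n_\beta}X_\beta\Bigr)\longmapsto\min_\beta\Bigl(\frac{\hgt\beta}h+\lfloor v_p(x_\beta)\rfloor\Bigr).
\]
Let $\mathrm{Fil}^n$ be the part of $k[[H]]$ of valuation at least $n/h$. By Lazard's theorem \cite[III.2.3.3]{Laz}, the associated graded Hopf algebra is the enveloping algebra of $\mathfrak l\otimes_{\Z_p}k$, graded by height. This Lie algebra is a product $\fh^f$, with factors indexed by $j$, where $\fh$ has the basis $\varpi^{n_\beta+l}X_\beta$ for $0\le l<e$. For $H=K_U$ we get
\[
\fh=\fn_e\coloneqq\fn\otimes_kk[\varpi]/(\varpi^e),\qquad\fn=\textstyle\bigoplus_{\beta>0}kX_\beta.
\]

Expanding root elements in divided powers shows that $\mathrm{Fil}^n\subseteq k[[K_U]]$ raises heights in $V$ by at least $n$. It also shows that, on the associated graded module, the $j$-th copy of $\fn_e$ acts on $L(\nu_j)$ through $\fn$. The same holds for $V^\vee$, which is again generic.

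Let $E$ be $V$ or $V^\vee$ with $H=K_U$, or a line with trivial $H$-action placed in some multiweight. View continuous cochains as linear maps $k[[H^\bullet]]\to E$. Let $F^n$ be the subcomplex of those which, for every $n'$, send $\mathrm{Fil}^{n'}$ into heights at least $n+n'$. This decreasing filtration is exhaustive, $T(k_F)$-stable, and zero for large $n$. Its associated graded is the graded bar cochain complex of the enveloping algebra, which computes $H^*(\fh^f,E)$. The construction is compatible with cup products, with equivariant graded maps of coefficients, and with pullback along graded homomorphisms of the Lie rings $\mathfrak l$.

It follows that every character of $T(k_F)$ in $H^i(H,E)$ occurs in $H^i(\fh^f,E)$. If it occurs there in a single height $n$, then each eigenclass is represented by an eigencocycle in $F^n$. We call the resulting class in $H^i(\fh^f,E)$ its \emph{symbol}.

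Write $w\cdot\nu=w\nu-\sum_{\beta\in\Phi_w}\beta$. As a vector space, the Chevalley--Eilenberg complex factors as
\[
C^*(\fn_e,L(\nu))=C^*(\fn,L(\nu))\otimes C^*(\varpi\fn_e,k).
\]

\begin{lem}\label{lem:kostant}
Let $\nu=\nu_j$. Every weight of $H^*(\fn_e,L(\nu))$ has the form $w\nu-\sigma$ with $w\in W$ and $\sigma\in\Sigma$. A class of this weight is represented by a sum of tensors whose first factors have height at most $\hgt(w\cdot\nu)$.
\end{lem}

\begin{proof}
The tensors whose first factor has height at most $n$ span a subcomplex. The associated graded is the tensor product of the two complexes. Since $p\ge h-1$ and $\nu$ lies in the lowest alcove, Kostant's theorem holds: the weights of $H^*(\fn,L(\nu))$ are the $w\cdot\nu$ with $w\in W$ (see \cite[Theorem 2.1]{PT} and \cite[Theorem 4.2.1]{UGA}). This gives the first claim.

In total weight $w\nu-\sigma$, Lemma~\ref{lem:sep} shows that only $w\cdot\nu$ contributes. So all graded pieces with $n\ne\hgt(w\cdot\nu)$ are acyclic, which gives the second claim.
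\end{proof}

\subsection{The support of the transform of \texorpdfstring{$\tau_\lambda$}{tau}}
Let $\lambda$ be dominant and regular. Since $\Delta(V)=\emptyset$, the function $\Psi=\tau_\lambda$ is supported on $Kt_\lambda K$, with $\Psi(t_\lambda)=\pr_{w_0}$ \cite[Theorem 1.1]{AHV}.

\begin{lem}\label{lem:support}
The function $\SVi(\Psi)$ is supported on $\bigcup_{\mu\in W\lambda}K_Tt_\mu$, and its value at $t_\mu$ is $\Psi_{t_\mu}$.
\end{lem}

\begin{proof}
Put $t=t_\lambda$. Let $\mathcal I,\overline{\mathcal I}\subset K$ be the Iwahori subgroups attached to $B$ and to the opposite Borel subgroup $T\overline U$. We have $K\cap tKt^{-1}\subseteq\overline{\mathcal I}$ and $K\cap t^{-1}Kt\subseteq\mathcal I$. So an element $k_1tk_2$ determines $k_1\overline{\mathcal I}$ and $\mathcal Ik_2$, and $KtK$ is the disjoint union of the sets
\[
C_{u,u'}=K_U\,u\,\overline{\mathcal I}\,t\,\mathcal I\,u'^{-1}K_U\qquad(u,u'\in W).
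\]
Each is stable under conjugation by $K_T$. Hence the part of the sum \eqref{eq:dc} coming from $C_{u,u'}$ commutes with $T(k_F)$.

Put $H^w=K_U\cap w\mathcal Iw^{-1}$. Each double coset in $B\cap C_{u,u'}$ has a representative $g\in u\overline{\mathcal I}t\mathcal Iu'^{-1}$. Then $\Psi(g)$ factors through $\pr_{u'w_0}$ and has image $V_{uw_0}$. Moreover $K_U\cap g^{-1}K_Ug\subseteq H^{u'}$ and $K_U\cap gK_Ug^{-1}\subseteq H^{uw_0}$. Thus $\Psi_g$ factors as
\[
H^i(K_U,V)\longrightarrow H^i(H^{u'},V_{u'w_0})\longrightarrow H^i(H^{uw_0},V_{uw_0})\longrightarrow H^i(K_U,V),
\]
where the two lines carry the trivial action and the outer maps are $T(k_F)$-equivariant.

By Subsection~\ref{ss:lie}, the characters in any $H^i(H,V_w)$ are those of multiweights $(w\nu_j-\sigma_j)_j$ with $\sigma_j\in\Sigma$. By Lemma~\ref{lem:sep}, different $w$ give disjoint sets of characters. So the contribution of $C_{u,u'}$ is zero if $u\ne u'$.

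Let $u=u'$. The Iwahori factorization gives $\overline{\mathcal I}t\mathcal I\subseteq K_UK_TtK_{\overline U}$. Thus $g=xt'y$ with $x\in K\cap uUu^{-1}$, $t'\in K_Tt_{u\lambda}$ and $y\in K\cap u\overline Uu^{-1}$. On the other hand,
\[
g\in B=(U\cap uUu^{-1})\,T\,(U\cap u\overline Uu^{-1}).
\]
Uniqueness of the factorization in the open cell gives $x,y\in K_U$. So $g\in K_UK_Tt_{u\lambda}K_U$, as required.
\end{proof}

\subsection{A Lefschetz lemma on forests}
Let $\Gamma$ be a finite forest whose vertices carry integers $0\le r_\beta\le r$, where $r<p$. Let $\rho(\Gamma)$ be the maximum of $\sum_{\beta\in J}r_\beta$ over sets $J$ of pairwise nonadjacent vertices. Let $\mathcal E$ be the exterior algebra over $k$ on variables $y_{\beta,l}$ with $\beta\in\Gamma$ and $1\le l\le r$. Let $\overline{\mathcal E}$ be its quotient by the elements
\begin{equation}\label{eq:rel}
\sum_{l=1}^ny_{\beta,l}\,y_{\gamma,n+1-l}\qquad(\beta,\gamma\text{ adjacent},\ 1\le n\le r).
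\end{equation}

\begin{lem}\label{lem:forest}
Any product of more than $\rho(\Gamma)$ of the variables $y_{\beta,l}$ with $l\le r_\beta$ is zero in $\overline{\mathcal E}$.
\end{lem}

\begin{proof}
We use the hard Lefschetz property of exterior algebras. If $\vartheta$ is a symplectic form in $2a$ variables and $a<p$, then $\vartheta^n:\bigwedge^{a-n}\to\bigwedge^{a+n}$ is bijective. Indeed, $\vartheta$ is the raising operator for an $\SL_2$-action with weights at most $a$, and such a module is a direct sum of symmetric powers of degree less than $p$.

We argue by induction on the number of vertices. An isolated vertex $\beta$ contributes $r_\beta$ to $\rho(\Gamma)$ and at most $r_\beta$ factors to a nonzero product, so it can be removed. Otherwise let $\beta$ be a leaf with neighbor $\gamma$. Put $a=r_\beta$ and $b=\max\{a,r_\gamma\}$. Form $\Gamma'$ by deleting $\beta$ and replacing $r_\gamma$ with $b-a$.

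We have $\rho(\Gamma)\ge a+\rho(\Gamma')$. To see this, take an optimal set for $\Gamma'$ containing no vertex labeled $0$. If it contains $\gamma$, keep it; if not, add $\beta$.

By \eqref{eq:rel} with $n=b$, the form $\vartheta=\sum_{l=1}^ay_{\beta,l}\,y_{\gamma,b+1-l}$ lies in the ideal $\mathfrak y$ of $\overline{\mathcal E}$ generated by $y_{\gamma,1},\dots,y_{\gamma,b-a}$. A product of $a+n$ of its $2a$ variables is divisible by $\vartheta^n$, so it lies in $\mathfrak y^n$. Every other variable allowed for $\Gamma$ is allowed for $\Gamma'$, as are the generators of $\mathfrak y$. Hence our product lies in the ideal generated by products of more than $\rho(\Gamma')$ variables allowed for $\Gamma'$. These vanish by induction.
\end{proof}

\subsection{Vanishing of \texorpdfstring{$\SVi(\tau_\lambda)$}{S(tau)}}
Let $\lambda=\sum a_\alpha\omega_\alpha$ and $\Psi=\tau_\lambda$, and assume that
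\begin{equation}\label{eq:deep}
a_\alpha\ge1\quad\text{and}\quad2a_\alpha\ge e-1\qquad\text{for all }\alpha\in\Delta.
\end{equation}
Fix $\mu=u\lambda$ with $u\in W$, and put $w=uw_0$, so that $\Psi(t_\mu)=\pr_w$. Define
\begin{align*}
\Phi_1&=\{\beta\in\Phi^+:\langle\beta,\mu\rangle>0\}=\Phi_w,&\Delta_1&=\Phi^+\cap u\Delta,\\
\Phi_2&=\{\beta\in\Phi^+:\langle\beta,\mu\rangle<0\}=\Phi_{ww_0},&\Delta_2&=\Phi^+\cap(-u\Delta).
\end{align*}
For $\beta\in\Phi^+$ put $b_\beta=|\langle\beta,\mu\rangle|$ and $r_\beta=(e-1-b_\beta)_+$, and let $r=\max r_\beta$. By \eqref{eq:deep}, $b_\beta+b_\gamma\ge e-1$ for all $\beta$ and $\gamma$. Hence $r\le b_\beta$ for every $\beta$, and $r_\beta=0$ unless $\beta\in\Delta_1\cup\Delta_2$. We view $\Delta_1$ and $\Delta_2$ as subforests of the Dynkin diagram, labeled by the $r_\beta$.

\begin{prop}\label{prop:range}
If $\Psi_{t_\mu}$ is nonzero on $H^i(K_U,V)$, then
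\[
D\,\#\Phi_1-f\rho(\Delta_1)\le i\le D\,\#\Phi_1+f\rho(\Delta_2).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a cup product.}
Put $H=K_U\cap t_\mu K_Ut_\mu^{-1}$, which has $n_\beta=\langle\beta,\mu\rangle_+$. For $\xi\in H^i(K_U,V)$, let $\xi'\in H^i(H,V_w)$ be obtained by pulling back along $x\mapsto t_\mu^{-1}xt_\mu$ and applying $\pr_w$. For $\eta\in H^{DN-i}(K_U,V^\vee)$, let $\eta'\in H^{DN-i}(H,V_w^\vee)$ be obtained by restriction.

The projection formula gives $\Psi_{t_\mu}(\xi)\cup\eta=\cores(\xi'\cup\eta')$ in $H^{DN}(K_U,k)$. By Poincar\'e duality for $K_U$ \cite[III.7]{NSW}, we can choose $T(k_F)$-eigenclasses $\xi$ and $\eta$ with $\xi'\cup\eta'\ne0$.

Since $\xi'$ and $\eta'$ are nonzero, the two characters are those of multiweights $(w\nu_j-\sigma_j)_j$ and $(-w\nu_j-\sigma'_j)_j$ with $\sigma_j,\sigma'_j\in\Sigma$. By Lemmas~\ref{lem:sep} and~\ref{lem:kostant}, applied to $V$ and $V^\vee$, the classes $\xi$ and $\eta$ have symbols of exactly these multiweights.

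The line $H^{DN}(\fh^f,k)$ has multiweight $(-\sigma_{\max})_j$, where $\sigma_{\max}=e\sum_{\beta>0}\beta$. Call its height $n_0$. As $\sigma_{\max}-\sigma'_j\in\Sigma$, comparing characters and using Lemma~\ref{lem:sep} gives $\sigma_j+\sigma'_j=\sigma_{\max}$. So $\xi'\cup\eta'$ is represented in $F^{n_0}$. Since $H^{DN}(F^{n_0+1})=0$, the corresponding product of the symbols is nonzero.

By the K\"unneth formula we can write $i=\sum_ji_j$ so that the following holds for each $j$. There are cocycles, which we again call $\xi$ and $\eta$,
\[
\xi\in C^{i_j}(\fn_e,L(\nu_j)),\qquad\eta\in C^{eN-i_j}(\fn_e,L(\nu_j)^\vee),
\]
of weights $w\nu_j-\sigma_j$ and $-w\nu_j-\sigma'_j$, whose images $\xi',\eta'\in C^*(\fh,k)$ satisfy $\int\xi'\eta'\ne0$. Here $\int$ is the coefficient of the top monomial. It kills coboundaries because $\fh$ is nilpotent. We choose $\xi$ and $\eta$ as in Lemma~\ref{lem:kostant}. It suffices to prove that
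\begin{equation}\label{eq:one}
e\,\#\Phi_1-\rho(\Delta_1)\le i_j\le e\,\#\Phi_1+\rho(\Delta_2).
\end{equation}

\emph{Step 2: the shape of $\xi'$ and $\eta'$.}
Let $x_{\beta,l}$ and $y_{\beta,l}$, for $0\le l<e$, be the dual bases of $\fn_e$ and $\fh$. The pullback defining $\xi'$ sends $x_{\beta,l}$ to $y_{\beta,l}$ for $\beta\in\Phi_1$. For $\beta\in\Phi_2$ it sends $x_{\beta,l}$ to $y_{\beta,l-b_\beta}$, understood as $0$ when $l<b_\beta$.

So a term of $\xi$ survives only if its first factor is a vector of weight $w\nu_j$ times $\prod_{\beta\in S}x_{\beta,0}$, with $S\subseteq\Phi_1$. The height bound of Lemma~\ref{lem:kostant} forces $S=\Phi_1$. Arguing in the same way for $\eta$, we find:
\begin{enumerate}[label=(\roman*)]
\item $\xi'$ is divisible by $y_{\beta,0}$ for all $\beta\in\Phi_1$, and involves no $y_{\beta,l}$ with $\beta\in\Phi_2$ and $l>r_\beta$;
\item $\eta'$ is divisible by $y_{\beta,0}$ for all $\beta\in\Phi_2$, and involves no $y_{\beta,l}$ with $\beta\in\Phi_1$ and $l>r_\beta$.
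\end{enumerate}
Therefore each monomial of $\xi'$ that pairs nontrivially with $\eta'$ has the form $\kappa P$. Here $\kappa$ is a monomial in the variables attached to $\Phi_1$, containing each $y_{\beta,l}$ with $l=0$ or $l>r_\beta$. The monomial $P$ involves only variables $y_{\beta,l}$ with $\beta\in\Delta_2$ and $1\le l\le r_\beta$. Fix such a monomial $\kappa P$.

\emph{Step 3: relations.}
The differential $dy_{\delta,n}$ is the sum of the terms $y_{\beta,l}\,y_{\gamma,l'}$ with $\beta+\gamma=\delta$, weighted by structure constants, where
\begin{equation}\label{eq:diff}
n=\begin{cases}l+l'&\text{if $\beta,\gamma$ both lie in $\Phi_1$ or both lie in $\Phi_2$},\\ l+l'+\min\{b_\beta,b_\gamma\}&\text{otherwise.}\end{cases}
\end{equation}

We claim first that $\int(d\kappa)\,Q\,\eta'=0$ for every $Q$ in the variables attached to $\Phi_2$. A term of $d\kappa$ replaces some $y_{\delta,n}$, with $\delta\in\Phi_1$, by $y_{\beta,l}\,y_{\gamma,l'}$. We may take $\beta\in\Phi_1$.
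\begin{itemize}
\item If $\gamma\in\Phi_2$, then $b_\beta=b_\gamma+b_\delta$ and $r_\beta=0$. So $y_{\beta,l}$ already occurs in $\kappa$, and the term is zero.
\item If $\gamma\in\Phi_1$, the term is zero unless $l,l'\ge1$. In that case $n\ge2$ and $r_\delta=0$. By (ii), the variable $y_{\delta,n}$ is then missing from the whole product.
\end{itemize}
This proves the claim.

Next consider $\kappa\,(dy_{\delta,n})\,\eta'$ with $\delta\in\Phi_2$ and $n\le r+1$. Terms with $l=0$ or $l'=0$ are killed by $\kappa$ or by $\eta'$. This covers every term in the second case of \eqref{eq:diff}, since $\min\{b_\beta,b_\gamma\}\ge r$. It follows that the expression is zero for $\delta\in\Delta_2$. If $\delta=\beta+\gamma$ with $\beta,\gamma\in\Delta_2$ adjacent, and $1\le n\le r$, then $n+1\le e-1$ and
\[
\kappa\,(dy_{\delta,n+1})\,\eta'=\pm\kappa\Bigl(\sum_{l=1}^ny_{\beta,l}\,y_{\gamma,n+1-l}\Bigr)\eta'.
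\]

Let $\mathcal E$ be the exterior algebra attached to $\Gamma=\Delta_2$. Since $\eta'$ is a cocycle, $\int d(\kappa\,Q\,y_{\delta,n+1})\,\eta'=0$ for all $Q\in\mathcal E$. By the Leibniz rule and the computations above, the functional $Q\mapsto\int\kappa Q\eta'$ factors through $\overline{\mathcal E}$. It is nonzero on $P$, so Lemma~\ref{lem:forest} gives $\deg P\le\rho(\Delta_2)$. As $\deg\kappa\le e\,\#\Phi_1$, this is the upper bound in \eqref{eq:one}.

Conditions (i), (ii) and \eqref{eq:diff} are symmetric under exchanging $(\xi',\Phi_1)$ with $(\eta',\Phi_2)$. Hence also $eN-i_j\le e\,\#\Phi_2+\rho(\Delta_1)$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $i=D\ell+s$. By Theorem~\ref{thm:B}(3), it suffices to show that $\SVi(T^{\mathbf a})=0$ when $\mathbf a$ satisfies \eqref{eq:b}. Taking $J=\{\alpha\}$ there gives $m_{V_\alpha}(a_\alpha)<D/2$, which implies \eqref{eq:deep}.

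Suppose that $\SVi(T^{\mathbf a})\ne0$. By Lemma~\ref{lem:support}, Proposition~\ref{prop:range} applies to some $\mu$. Put $c=\#\Phi_1$. Transporting optimal subsets of $\Delta_1$ and $\Delta_2$ to $\Delta$ by $\pm u^{-1}$, we obtain orthogonal sets $J_1,J_2$ with
\[
\#J_1\le c,\qquad\#J_2\le N-c,\qquad Dc-m_{J_1}(\mathbf a)\le i\le Dc+m_{J_2}(\mathbf a).
\]
Removing one element from $J$ lowers $m_J(\mathbf a)$ by at most $D$. If $c\le\ell$, remove $\ell-c$ elements from $J_2$. The resulting set $J$ has $\#J\le N-\ell$ and $m_J(\mathbf a)\ge s$. If $c\ge\ell+1$, remove $c-\ell-1$ elements from $J_1$. The resulting set has $\#J\le\ell+1$ and $m_J(\mathbf a)\ge D-s$. Either case contradicts \eqref{eq:b}.
\end{proof}

\subsection{Arbitrary split groups}\label{ss:split}
For any split $\mathbf G$, the exponents $d_j$ of $V_\alpha$ can be read off from the action of $\SL_2(k_F)$, and genericity can be read off from the simply connected cover of the derived group. Define $\fb^i(V)$ as the span of the $\tau_\lambda$ for which $a_\alpha=\langle\alpha,\lambda\rangle$ satisfies \eqref{eq:b}.

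\begin{cor}
Let $\mathbf G$ be any split connected reductive group and $0\le i\le DN$. Then $\SVi$ is injective if and only if $D\mid i$. Otherwise its kernel is contained in $\fb^i(V)$, has the same radical as $\fb^i(V)$, and equals $\fb^i(V)$ when $V$ is generic.
\end{cor}

\begin{proof}
Let $Q^\vee$ be the coroot lattice. Grade $\HH$ by $c\in\Lambda/Q^\vee$, with $\HH^c$ consisting of the functions supported on $\bigcup_{\lambda\in c}Kt_\lambda K$. By \eqref{eq:dc}, the kernel is a graded ideal.

Let $\phi:\mathbf G_1\to\mathbf G_2$ induce an isomorphism of adjoint groups. A Serre weight of $G_2$ remains irreducible on $\mathbf G_1(\OF)$. Pullback of functions gives maps $\HH_{G_2}^{\phi(c)}\to\HH_{G_1}^c$. Since $\phi$ is an isomorphism on $U$, these maps commute with Herzig's transform and with \eqref{eq:dc}. So they send $\tau_{\phi(\lambda)}$ to $\tau_\lambda$, are bijective, and identify the graded pieces of the two kernels.

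Apply this to a $z$-extension $\mathbf G_1\to\mathbf G$, and then to an embedding of $\mathbf G_1$ in a group with connected center and the same derived group. The weight extends to the latter group, by lifting its highest weight. The assertions now follow from Theorems~\ref{thm:B} and~\ref{thm:C}.
\end{proof}

\subsection{Examples and sharpness}
We first unwind Theorem~\ref{thm:C} in three cases.

\begin{example}\label{ex:embedded}
Let $V$ be generic and $i=D\ell+s$ with $0<s<D$. If $e\le2$, then $\ker\SVi=(\prod_\alpha T_\alpha)$, so the image is reduced for every $G$.

For $\GL_3(F)$, an orthogonal set has at most one element. Hence
\[
\ker\SVi=\bigl((T_1T_2)^R\bigr),\qquad R=\max\Bigl\{1,\ e-\Bigl\lceil\frac{\min\{s,D-s\}}f\Bigr\rceil\Bigr\}.
\]

For $\GL_4(F)$ with $e=4$, $f=1$ and $i=2$, the singletons in \eqref{eq:b} require $a_1,a_2,a_3\ge2$. The orthogonal pair then excludes $a_1=a_3=2$. Thus
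\[
\ker\mathcal S_V^2=(T_1T_2T_3)^2\cdot(T_1,T_3),
\]
which has the embedded prime $(T_1,T_3)$.
\end{example}

Finally, we show that Theorem~\ref{thm:C} does not extend to all weights.

\begin{example}\label{ex:nongeneric}
Let $p$ be any prime, let $F$ be unramified with $f\ge4$ and $\varpi=p$, and let $G=\GL_3(F)$, with simple roots $\alpha,\beta$. Take
\[
V=V'\otimes V'',\qquad V'=\Sym^{p-1}(k^3),\qquad V''=\bigl(\Sym^{p-1}(k^3)^\vee\bigr)^{(2)}.
\]
Each of $V_\alpha$ and $V_\beta$ has one exponent equal to $p-1$ and all others equal to $0$. So $m_{V_\alpha}(1)=m_{V_\beta}(1)=1$, and $T_1T_2\in\fb^2(V)$. We show that $\mathcal S_V^2(T_1T_2)\ne0$.

Let $t=\operatorname{diag}(1,p,p^2)$. By \cite[Theorem 1.2]{BJPS}, the value $\Theta$ of $\mathcal S^*_V(T_1T_2)$ at $t$ is pullback along $u\mapsto t^{-1}ut$, followed by projection onto the highest weight line $kv$. This operation also makes sense for $V'$ and $V''$, and it is compatible with cup products.

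The group $K_U$ acts on $\Sym^{p-1}(k^2)\subset V'$ through the entry $u_{12}$. In degree one, the rank one version of $\Theta$, with values in the cohomology of the highest weight line, is the transpose of the map $\psi$ in \eqref{eq:psi}. By inflation, some class in $H^1(K_U,V')$ is therefore sent to $\bar u_{12}^{\,p}$ times a highest weight vector. Likewise, some class in $H^1(K_U,V'')$ is sent to $\bar u_{23}^{\,p^3}$ times a highest weight vector. So the image of $\Theta$ on $H^2(K_U,V)$ contains $\zeta v$, where
\[
\zeta=\bar u_{12}^{\,p}\cup\bar u_{23}^{\,p^3}\in H^2(K_U,k)
\]
has character $-p\alpha-p^3\beta$.

The class $\zeta$ is inflated from a nonzero class on the abelianization of $K_U$. The kernel of inflation is a quotient of $H^1$ of the center of $K_U$, whose characters are the $-p^j(\alpha+\beta)$. Hence $\zeta\ne0$.

The kernel of $H^2(K_U,kv)\to H^2(K_U,V)$ is a quotient of $H^1(K_U,V/kv)$. Relative to the character of $v$, each character of this group has the form
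\[
-(n_1+p^2n_2)\alpha-(n_3+p^2n_4)\beta-p^j\gamma,\qquad 0\le n_1,\dots,n_4\le p-1,\quad\gamma\in\{\alpha,\beta\}.
\]
Since $f\ge4$, the coefficient of the simple root other than $\gamma$ is congruent to neither $-p$ nor $-p^3$ modulo $q-1$. Therefore $\zeta v\ne0$ in $H^2(K_U,V)$, and $\ker\mathcal S_V^2\subsetneq\fb^2(V)$.
\end{example}

\end{document}
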